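\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hd}{hd}

\title{Commensurator rigidity for automorphism groups of\\ right-angled Artin groups and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every disconnected graph $\Gamma$, we decide whether the automorphism group of the right-angled Artin group $A_\Gamma$ is its own abstract commensurator. It always is when $\Gamma$ has at least three components, and we list the exceptions with two components. Bridson--Wade had settled the case of graphs with no edges. More generally, if $A$ is a free product of at least three torsion-free groups satisfying a finiteness condition, then every isomorphism between finite index subgroups of $\Aut(A)$ is a conjugation, and the commensurability class of $\Aut(A)$ determines $A$. This applies to hyperbolic groups and to limit groups.
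\end{abstract}

\section{Overview}

The \emph{right-angled Artin group} $A_\Gamma$ has a generator for each vertex of a finite simplicial graph $\Gamma$, and two generators commute when they are adjacent. Dyer--Formanek \cite{DF} proved that $\Aut(F_n)$ is \emph{complete} for $n\geq 2$: it is centreless and all of its automorphisms are inner. Fullarton \cite{Fu} showed that $\Out(\Aut(A_\Gamma))$ can be arbitrarily large, and Bregman--Fullarton \cite{BF} that $\Out(\Out(A_\Gamma))$ can be infinite. Fullarton asked which groups $\Aut(A_\Gamma)$ are complete, beyond those built from direct products of free groups.

We study a much stronger property. The \emph{abstract commensurator} $\Comm(G)$ is the group of isomorphisms between finite index subgroups of $G$, two being identified if they agree on a finite index subgroup. Call $G$ \emph{commensurator rigid} if every such isomorphism is the restriction of conjugation by a unique element of $G$, so that $G=\Comm(G)$. Rigidity of this kind was proved for most extended mapping class groups by Ivanov \cite{Iv}, and for $\Out(F_n)$, $n\geq3$, by Farb--Handel \cite{FH} and Horbez--Wade \cite{HW}. Guerch \cite{Gu} treated outer automorphism groups of universal Coxeter groups. Closest to this paper is the theorem of Bridson--Wade \cite{BW} that $\Aut(F_n)$ is commensurator rigid for $n\geq 3$. They also showed that $\Aut(F_2)$ has index five in its commensurator.

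Our first theorem settles all remaining disconnected graphs. As in \cite{Fu}, a vertex of a graph is \emph{social} if it is adjacent to all the others.

\begin{maintheorem}\label{A}
Let $\Gamma$ be a disconnected graph with at least three vertices. Then $\Aut(A_\Gamma)$ is commensurator rigid, unless $\Gamma$ has exactly two components and either
\begin{enumerate}
\item[(i)] both components contain an edge, or
\item[(ii)] one component is a vertex, and the other is a complete graph or a graph with exactly one social vertex.
\end{enumerate}
In cases (i) and (ii), $\Aut(A_\Gamma)$ has infinite index in its abstract commensurator.
\end{maintheorem}

Thus adding two isolated vertices to any non-empty graph makes the automorphism group rigid, and in particular complete.

With three or more components, nothing about the structure of the components is needed apart from finiteness. A finitely generated torsion-free group has a Grushko decomposition $A=B_1*\dots*B_n$, in which each $B_i$ is infinite cyclic or one-ended. We call $n$ the \emph{Grushko rank}. Write $\hd$ for homological dimension over $\Q$, and say that $A$ is \emph{finite-dimensional} if each $B_i$ has type FP over $\Q$ and $\hd\Aut(B_i)<\infty$. Right-angled Artin groups are finite-dimensional \cite{ChV}, as are torsion-free hyperbolic groups and limit groups \cite[Theorems 6.1 and 6.5]{GL}.

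\begin{maintheorem}\label{B}
Let $A$ and $A'$ be finitely generated, torsion-free, finite-dimensional groups of Grushko rank at least three. Every isomorphism from a finite index subgroup of $\Aut(A)$ onto a finite index subgroup of $\Aut(A')$ is induced by a unique isomorphism $A\to A'$.
\end{maintheorem}

By Droms' theorem \cite{Dr}, it follows that among graphs with at least three components, $\Gamma$ is determined by any finite index subgroup of $\Aut(A_\Gamma)$. Theorem \ref{A} shows that `three' cannot be replaced by `two'.

As in \cite{HW,BW}, we exploit commuting groups of twists. However, Bridson--Wade rely on a classification of the largest direct products of free groups in $\Aut(F_n)$ and on the rigidity of the free factor graph, and we use neither. A dimension count shows that the preimage of $\mathrm{Inn}(A')$ meets the stabiliser of a free splitting of $A$. Malnormality of the free factors of $A'$ forces this intersection to consist of inner automorphisms, and this is enough to identify the whole preimage. In particular, we obtain a short new proof of their theorem for $\Aut(F_n)$.

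\textbf{Outline of paper.} Theorem \ref{B} is proved in Sections 2 and 3. It contains Theorem \ref{A} for graphs with at least three components. Graphs with two components are treated in Sections 4 and 5. Section 6 gives some consequences and open questions. The Appendix proves a fact about centralisers in $\Out(A)$ that is used in Section 2.

\section{Proof of Theorem B: recognising inner automorphisms}

Throughout, $A$ and $A'$ are finitely generated torsion-free groups of Grushko rank at least two, and $G=\Aut(A)$, $G'=\Aut(A')$. We identify $a\in A$ with the automorphism $y\mapsto aya^{-1}$, so that $A\lhd G$ and $\alpha a\alpha^{-1}=\alpha(a)$. A \emph{one-ended factor} is a conjugate of a one-ended Grushko factor. Recall that free factors are malnormal, that automorphisms permute the one-ended factors, and that each finitely generated one-ended subgroup lies in a unique one-ended factor.

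\subsection{Normal subgroups and twists}

A subgroup is \emph{virtually normal} if its normaliser has finite index. Two subgroups \emph{meet} if their intersection is non-trivial.

\begin{lemma}\label{normal}
Let $P$ be a free product of two non-trivial torsion-free groups, and let $L\neq1$ be virtually normal in $P$. Then $L$ lies in no proper free factor, no non-trivial automorphism of $P$ fixes $L$ pointwise, and $L$ meets every non-trivial virtually normal subgroup.
\end{lemma}

\begin{proof}
The first claim follows from malnormality. The Bass--Serre tree has trivial edge stabilisers. So a non-trivial subgroup fixes a unique vertex or contains a hyperbolic element, and the centraliser of a hyperbolic element is cyclic. The normaliser of $L$ preserves no vertex or line. Hence $L$ contains hyperbolic elements with distinct axes, and has trivial centraliser.

If $\alpha$ fixes $L$ pointwise and $y$ normalises $L$, then $y^{-1}\alpha(y)$ centralises $L$. So $\alpha$ fixes a normal subgroup of finite index pointwise, and repeating the argument gives $\alpha=1$. Finally, intersect two virtually normal subgroups with a finite index subgroup normalising both. If the results did not meet, they would commute.
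\end{proof}

In particular, finite index subgroups of $G$ have trivial centraliser. We also need the following, which is proved in the Appendix.

\begin{prop}\label{out}
If $A$ has Grushko rank at least three, then every non-trivial virtually normal subgroup of $\Out(A)$ has trivial centraliser.
\end{prop}

\textbf{Twists.} Suppose $A=P*Q$ and $p\in P$. Let $\kappa(p)$ be the automorphism that fixes $P$ pointwise and sends $q\in Q$ to $p^{-1}qp$. If $Q=\langle x\rangle$, let $\rho(p)$ fix $P$ pointwise and send $x$ to $xp$. Both $\kappa$ and $\rho$ embed $P$ in $G$, with image commuting with $P$. The image of $\rho$ does not meet $A$, and nor does that of $\kappa$ when $P$ is centreless. We have
\begin{equation}\label{rel}
[\,p\kappa(p),\,Q\,]=1,\qquad x^{-1}\rho(p)x=p\rho(p).
\end{equation}
The second relation is the one that Formanek--Procesi \cite{FP} used to show that $\Aut(F_3)$ is not linear. If $\alpha(P)=P$ and $b,c\in P$, then
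\begin{equation}\label{conj}
\begin{aligned}
\alpha\kappa(p)\alpha^{-1}&=\kappa(b^{-1}\alpha(p)b) &&\text{when }\alpha(Q)=bQb^{-1},\\
\alpha\rho(p)\alpha^{-1}&=\rho(c^{-1}\alpha(p)c) &&\text{when }\alpha(x)=bxc^{-1}.
\end{aligned}
\end{equation}

\subsection{A subgroup of full dimension}

The dimension $\hd$ is monotone under inclusion, unchanged on passing to finite index, subadditive in extensions and additive in direct products. It is also additive in any extension whose kernel has type FP over $\Q$ and whose quotient has finite dimension \cite[Theorem 5.5]{Bi}.

Let $A$ be finite-dimensional of Grushko rank at least three. We fix a decomposition $A=C_1*\dots*C_r$ as follows. If $A$ is not free, take a Grushko decomposition in which $C_1$ is one-ended of the largest dimension. If $A$ is free, take $C_1$ of rank two and the other $C_i$ cyclic. Let $V$ consist of those $\alpha\in G$ such that $\alpha(C_1)=C_1$ and, for $i\geq 2$,
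\begin{itemize}
\item if $C_i$ is one-ended, then $\alpha(C_i)=b_iC_ib_i^{-1}$ for some $b_i\in C_1$;
\item if $C_i=\langle x_i\rangle$, then $\alpha(x_i)\in C_1x_iC_1$.
\end{itemize}
Note that $V\cap A=C_1$.

\begin{prop}\label{dim}
We have $\hd\Out(A)<\hd G=\hd V<\infty$.
\end{prop}

\begin{proof}
Put $d=\hd C_1=\hd A\geq1$. Since $\hd G\leq d+\hd\Out(A)$, it suffices to show that $\hd V$ is finite and $\hd\Out(A)\leq\hd V-d$. If $A=F_n$, then $V\cong F_2^{2n-4}\rtimes\Aut(F_2)$ has dimension $2n-2$, while $\hd\Out(F_n)\leq 2n-3$ by \cite{CuV}.

Otherwise, let $B_1=C_1,B_2,\dots,B_k$ be the one-ended $C_i$, and let $m$ be the number of cyclic ones. Put $s=\sum_{i=1}^k\hd\Aut(B_i)$. Then
\[ V\cong\bigl(B_1^{\,k+2m-1}\rtimes\Aut(B_1)\bigr)\times\prod_{i=2}^k\Aut(B_i),\qquad \hd V=(k+2m-1)d+s. \]

We use the contractible spine of Guirardel--Levitt's outer space \cite[Sections 4 and 5]{GL}. Its vertices are marked graphs of groups with trivial edge groups and first Betti number $m$. Each has one vertex carrying $B_i$, of valence $n_i$ say, for each $i$, and some number $t$ of vertices with trivial group and valence at least three. The stabiliser of such a graph in $\Out(A)$ has a finite index subgroup $\prod_i(B_i^{\,n_i-1}\rtimes\Aut(B_i))$.

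Counting edges gives $\sum(n_i-1)\leq k+2m-2-t$. A simplex of the spine is a chain of collapses, and each collapse lowers $t$. So a simplex $\sigma$ whose largest graph is the one above has $\dim\sigma\leq t$, and
\[ \hd\mathrm{Stab}(\sigma)+\dim\sigma\leq(k+2m-2-t)d+s+t\leq\hd V-d. \]
The equivariant homology spectral sequence gives the same bound for $\hd\Out(A)$.
\end{proof}

\subsection{The preimage of the inner automorphisms}\label{setup}

Let $\varphi:H\to H'$ be an isomorphism between finite index subgroups of $G$ and $G'$. After shrinking $H$, we assume $H\lhd G$. Put
\[ M=\varphi^{-1}(H'\cap A'),\qquad M_a=a^{-1}Ma\quad(a\in A). \]
There are finitely many groups $M_a$. Each is finitely generated, torsion-free and normal in $H$, and $H/M_a$ is isomorphic to a finite index subgroup of $\Out(A')$. Also $M\cap A\neq1$, since it contains $[M,H\cap A]$.

The next lemma is where we use that $A'$ is a free product.

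\begin{lemma}\label{chain}
Let $D=D_1\times D_2\leq G$, and put $S_a=M\cap aDa^{-1}$. The following cannot both hold.
\begin{enumerate}
\item[(a)] Every $M_a$ meets both $D_1$ and $D_2$.
\item[(b)] $S_a$ meets $S_{as}$ for all $a\in A$ and all $s$ in some generating set of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose both hold. The groups $L_i=\varphi(M\cap aD_ia^{-1})$ are non-trivial commuting normal subgroups of $\varphi(S_a)\leq A'$. A non-trivial element from each gives a copy of $\Z^2$, which lies in a one-ended factor of $A'$. By malnormality this factor contains $L_1$ and $L_2$, and hence $\varphi(S_a)$. By (b) it is the same factor $B'$ for all $a$.

For $y\in H\cap A$ we have $yS_ay^{-1}=S_{ya}$, so $\varphi(y)$ preserves $B'$. Therefore $\varphi(M\cap A)\leq A'$ normalises $B'$, and so lies in $B'$. But $\varphi(M\cap A)$ is non-trivial and normal in $H'\cap A'$, contradicting Lemma \ref{normal}.
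\end{proof}

\begin{lemma}\label{notwist}
Let $A=P*Q$, where $Q\neq1$ and $P$ is a non-trivial free product.
\begin{enumerate}
\item[(1)] No $M_a$ meets both $P$ and $\kappa(P)$.
\item[(2)] If $Q=\langle x\rangle$, then no $M_a$ meets $\rho(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $D=P\times\kappa(P)$ in (1) and $D=P\times\rho(P)$ in (2). Call $a$ \emph{full} if $M_a$ meets both factors of $D$. If $a$ is full and $p\in P$, then $ap$ is full and $S_{ap}=S_a$. If $M_a$ contains $p\kappa(p)$, respectively $p\rho(p)$, with $p\neq1$, then $a$ is full: take commutators with the intersections of $H$ with the two factors, and use Lemma \ref{normal}.

(1) Suppose $a$ is full. The groups $M_a\cap P$ and $\kappa^{-1}(M_a)$ are virtually normal in $P$, so they share some $p\neq1$. By \eqref{rel}, the element $p\kappa(p)$ lies in $M_{aq}$ for all $q\in Q$. So $aq$ is full, and $ap\kappa(p)a^{-1}\in S_a\cap S_{aq}$. As $P$ and $Q$ generate $A$, every element is full, and this contradicts Lemma \ref{chain}.

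(2) Suppose $1\neq\rho(p)\in M_a$. By \eqref{rel}, we have $p\rho(p)\in M_{ax}$. So $ax$ is full, and $a\rho(p)a^{-1}\in S_a\cap S_{ax}$. By induction $ax^j$ is full for all $j\geq1$. Since $M_{ax^j}$ is periodic in $j$, this holds for all $j\in\Z$. Again every element is full, and Lemma \ref{chain} is contradicted.
\end{proof}

\begin{prop}\label{recognise}
If $A$ and $A'$ are as in Theorem \ref{B}, then $H\cap A\leq M$.
\end{prop}

\begin{proof}
For $i\geq2$, let $P_i$ be the free product of the $C_j$ with $j\neq i$. It is a non-trivial free product, it is preserved by $V$, and $A=P_i*C_i$.

\emph{Step 1: each $M_a$ meets $V$.} Otherwise $H\cap V$ would embed in $\Out(A')$. But Proposition \ref{dim} gives $\hd V=\hd G=\hd G'>\hd\Out(A')$.

\emph{Step 2: every $\alpha\in M_a\cap V$ is inner.} Suppose first that some $C_i=\langle x\rangle$ is cyclic, and write $\alpha(x)=bxc^{-1}$ with $b,c\in C_1$. By Lemma \ref{notwist}(2), $\alpha$ commutes with $H\cap\rho(P_i)$. By \eqref{conj} and Lemma \ref{normal}, $\alpha$ acts on $P_i$ as conjugation by $c$. Replacing $x$ by $x^{-1}$ shows that it also acts as conjugation by $b$. So $b=c$, and $\alpha$ is inner.

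Now suppose that all the $C_i$ are one-ended, so that $r\geq3$. By Lemma \ref{notwist}(1), $\alpha$ commutes with $H\cap P_i$ or with $H\cap\kappa(P_i)$. So $\alpha$ acts on $P_i$ as conjugation by some $c_i\in\{1,b_i\}$. Since $C_3\leq P_2$ and $C_2\leq P_3$, we have $b_3=c_2$ and $b_2=c_3$. Thus $c_2\in\{1,c_3\}$ and $c_3\in\{1,c_2\}$, which forces $c_2=c_3$. As $P_2$ and $P_3$ generate $A$, the automorphism $\alpha$ is inner.

\emph{Step 3.} By Steps 1 and 2, each $M_a$ meets $V\cap A=C_1$, and therefore meets $P=P_r$. By Lemma \ref{normal}, some $g\neq1$ in $P$ lies in every $M_a$. Then $M$ contains the normal closure $\langle\!\langle g\rangle\!\rangle$ of $g$ in $A$. Replacing $g$ by a power, we may assume $\kappa(g)\in H$.

The twist $\kappa(g)$ acts trivially on $A/\langle\!\langle g\rangle\!\rangle$, so it centralises the image of $H\cap A$ in $H/M$. By Lemma \ref{notwist}(1), $\kappa(g)\notin M$. The image of $H\cap A$ is thus a virtually normal subgroup of $\Out(A')$ with non-trivial centraliser. It is trivial by Proposition \ref{out}.
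\end{proof}

Applying the proposition to $\varphi^{-1}$ as well, and restricting $\varphi$ once more, we may arrange that
\begin{equation}\label{inner}
\varphi(H\cap A)=H'\cap A'.
\end{equation}

\section{Proof of Theorem B: extending the isomorphism}

By Lemma \ref{normal}, we may regard $G$ as a subgroup of $\Comm(A)$. We will recover $A$ inside $\Comm(A)$ as the set of commensurations that centralise a finite index subgroup of $G$ modulo $A$. Define
\[ \Omega(A)=\{\omega\in\Comm(A)\mid \omega\alpha\omega^{-1}\in A\alpha\text{ for all $\alpha$ in some finite index subgroup of }G\}. \]
If $\omega\in\Omega(A)$ and $G_1$ is such a subgroup, then $\omega G_1\omega^{-1}$ has the same image in $\Out(A)$ as $G_1$, and contains a finite index subgroup of $A$. So it has finite index in $G$. It follows that $\Omega(A)$ is a group containing $A$.

\begin{lemma}\label{formal}
Suppose that $\Omega(A)=A$ and $\Omega(A')=A'$. If an isomorphism $\varphi$ between finite index subgroups of $G$ and $G'$ satisfies \eqref{inner} on some finite index subgroup $H$ of its domain, then $\varphi$ is induced by a unique isomorphism $A\to A'$.
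\end{lemma}

\begin{proof}
The restriction of $\varphi$ to $H\cap A$ induces an isomorphism $\Phi:\Comm(A)\to\Comm(A')$, and $\Phi$ agrees with $\varphi$ on $H$. Let $\omega\in\Omega(A)$. For $\alpha$ in a small enough finite index subgroup, both $\alpha$ and $\omega\alpha\omega^{-1}$ lie in $H$, and they differ by an element of $H\cap A$. So $\Phi(\omega)\in\Omega(A')$.

By symmetry, $\Phi$ restricts to an isomorphism $\theta:A\to A'$. Applying $\Phi$ to $\alpha y\alpha^{-1}=\alpha(y)$ gives $\varphi(\alpha)=\theta\alpha\theta^{-1}$ for $\alpha\in H$. Since finite index subgroups of $G'$ have trivial centraliser, this formula holds on the whole domain of $\varphi$, and $\theta$ is unique.
\end{proof}

\begin{prop}\label{omega}
If $A$ has Grushko rank at least three, then $\Omega(A)=A$.
\end{prop}

\begin{proof}
Write $A=P*Q$, with $Q$ a Grushko factor. Let $T$ be the Bass--Serre tree, with base edge $e=[v_P,v_Q]$. Put $\delta(p)=p\kappa(p)$. The group $W=A\kappa(P)=A\rtimes\delta(P)$ acts on $T$, and we identify $W/A$ with $P$. For $b\in P$, the stabiliser of the edge $be$ is
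\[ b\delta(P)b^{-1}=\{bpb^{-1}\kappa(p)\mid p\in P\}. \]
If $b\neq1$, the joint stabiliser of $e$ and $be$ therefore maps to the centraliser of $b$ in $P$. Lemma \ref{normal} then gives:
\begin{quote}
$(*)$ a subgroup of $W$ whose image in $P$ is non-trivial and virtually normal cannot fix two edges at a translate of $v_P$.
\end{quote}
Let $\omega\in\Omega(A)$. Below, $P_0$ and $Q_0$ are sufficiently small finite index subgroups of $P$ and $Q$.

\emph{Claim 1: $\omega(P_0)$ has finite index in a conjugate of $P$, and $\omega(Q_0)$ in a conjugate of $Q$.} The group $K=\omega\kappa(P_0)\omega^{-1}$ lies in $W$, maps onto $P_0$, and commutes with $\omega(P_0)$. If $\omega(P_0)$ contained a hyperbolic element, $K$ would act on its axis by translations. Then $[K,K]$ would fix the axis pointwise, contradicting $(*)$. So $\omega(P_0)$ fixes a vertex. Using $\delta$ in place of $\kappa$, so does $\omega(Q_0)$.

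The same is true of $\omega^{-1}$, so these groups have finite index in the vertex groups of $A$ that contain them. The claim follows, since $P$ has infinitely many ends and $Q$ has at most two.

\emph{Claim 2: on $P_0$, the map $\omega$ agrees with an inner automorphism of $A$.} Multiplying $\omega$ by an element of $A$, assume $\omega(P_0)\leq P$. For $p\in P_0$, write $\omega\kappa(p)\omega^{-1}=y\kappa(p)$ with $y\in A$. Both $y\kappa(p)$ and $\kappa(p)$ centralise $\omega(P_0)$. So $y$ does too, and $y=1$. Hence
\[ \omega\delta(p)\omega^{-1}=\omega(p)\kappa(p)\qquad(p\in P_0). \]
These elements fix $v_P$. They commute with $\omega(Q_0)$, so they also fix the unique vertex $u$ fixed by $\omega(Q_0)$. As $u$ is a translate of $v_Q$, they fix an edge $be$ at $v_P$. Thus $\omega(p)=bpb^{-1}$ for all $p\in P_0$.

\emph{Claim 3: if $\omega$ is the identity on $P_0$, then $\omega(Q_0)\leq Q$.} In this case $\delta(P_0)$ fixes both $u$ and $v_Q$. By $(*)$, we have $u=v_Q$.

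Now let $A=B_1*\dots*B_n$ be a Grushko decomposition, and put $P=B_1*\dots*B_{n-1}$ and $P'=B_2*\dots*B_n$. Let $Y$ be the set of elements of $\Omega(A)$ that are the identity on a finite index subgroup of $P$, and define $Y'$ likewise for $P'$.

Let $\omega\in Y$. By Claim 2, $\omega$ agrees with some $a\in A$ on a finite index subgroup of $P'$. This $a$ centralises a finite index subgroup of $B_2\leq P\cap P'$, so $a\in B_2$. By Claim 3 it conjugates a finite index subgroup of $B_n$ into $B_n$, so $a\in B_n$. Hence $a=1$ and $\omega\in Y'$. By symmetry, $Y=Y'$.

This set is normalised by $P$ and by $P'$, and so by $A$. Each $\omega\in Y$ is therefore the identity on a finite index subgroup of every conjugate of $P$. For $y$ in the domain of $\omega$, the element $y^{-1}\omega(y)$ then centralises a finite index subgroup of $P$, and is trivial. So $Y=\{1\}$, and Claim 2 gives $\Omega(A)=A$.
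\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine \eqref{inner}, Proposition \ref{omega} and Lemma \ref{formal}.
\end{proof}

\section{Proof of Theorem A: rigid graphs with two components}

The Grushko rank of $A_\Gamma$ is the number of components of $\Gamma$. So it remains to consider graphs with two components.

\textbf{The action on a tree.} Let $A=B*\langle x\rangle$, where $B$ is a one-ended right-angled Artin group. An automorphism preserving $B$ sends $x$ into $Bx^{\pm1}B$. Regard $\Aut(B)$ as a subgroup of $G$ fixing $x$, and put
\[ E=\rho(B)\rtimes\Aut(B),\qquad V=B\rtimes E,\qquad G^0=A\rtimes E. \]
Thus $V$ consists of the $\alpha$ with $\alpha(B)=B$ and $\alpha(x)\in BxB$, and $G^0$ has index two in $G$.

The group $G^0$ acts on the Bass--Serre tree $T$ of the HNN extension of $B$ with stable letter $x$. The base vertex $v$ has stabiliser $V$, and the base edge $e=[v,xv]$ has stabiliser $E$. The \emph{outgoing} edges at $v$ are the $be$ and the \emph{incoming} edges are the $bx^{-1}e$, for $b\in B$. For $\theta\in\Aut(B)$, the element $\rho(p)\theta$ acts on them by
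\begin{equation}\label{edges}
be\mapsto\theta(b)e,\qquad bx^{-1}e\mapsto\theta(b)p^{-1}x^{-1}e.
\end{equation}
The automorphism inverting $x$ interchanges the two kinds of edge.

Write $B=Z\times B^{+}$, where the centre $Z\cong\Z^k$ is generated by the social vertices and $B^{+}$ by the others. Then $\Aut(B)=\Hom(B^{+},Z)\rtimes(\GL_k(\Z)\times\Aut(B^{+}))$; see \cite[Section 3]{Fu}. Roots in $B$ are unique, so an automorphism fixing a finite index subgroup pointwise is trivial.

For the rest of this section we assume that $B^{+}\neq1$ and $k\neq1$. These are the two-component cases in which Theorem \ref{A} asserts rigidity. An element of $B$ with finite $\Aut(B)$-orbit is central and has finite $\GL_k(\Z)$-orbit. Hence
\begin{equation}\label{orbits}
\text{every non-trivial element of $B$ has infinite $\Aut(B)$-orbit.}
\end{equation}
We use the notation of Section \ref{setup}, with $A'=A$ and $H,H'\leq G^0$.

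\begin{prop}\label{recognise2}
We have $H\cap A\leq M$.
\end{prop}

\begin{proof}
Each $M_a$ meets $A$, so it contains a hyperbolic element by Lemma \ref{normal}. Its minimal subtree is $H$-invariant, and so is all of $T$. Being finitely generated, $M_a$ has finitely many orbits of edges. Hence $W_a=M_a\cap V$ has finitely many orbits of outgoing edges at $v$, and $H\cap E$ has finite index image in $H/M$.

For $\alpha\in W_a$, write $\alpha(x)=bxc^{-1}$ and $\theta=\alpha|_B$. Then $\alpha e=be$.

\emph{Step 1: $M_a$ contains no $\rho(p)$ with $p\notin Z$.} A non-central element of $B$ has a non-trivial commutator with every finite index subgroup, and such a commutator lies in $B^{+}$, so is non-central. Therefore the proof of Lemma \ref{notwist}(2) applies, if we call $a$ full when $M_a$ contains non-central elements of both $B$ and $\rho(B)$.

By \eqref{conj}, it follows that $\theta$ acts on $B/Z$ as conjugation by $c$. Inverting $x$, it also acts as conjugation by $b$. So $c^{-1}b\in Z$, and $\alpha\mapsto bZ$ is a homomorphism from $W_a$ onto a finite index subgroup of $B/Z$.

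\emph{Step 2: $M_a\cap Z$ has finite index in $Z$.} Assume $k\geq2$. This intersection is invariant under a finite index subgroup of $\GL_k(\Z)$, so we need only show that it is non-trivial. Choose $\alpha\in W_a$ for which $b$ has non-zero image in $H_1(B/Z;\Q)$. If $\theta$ acts non-trivially on $Z$, take a commutator of $\alpha$ with an element of $H\cap Z$. Otherwise $b^{-1}\alpha$ lies in the abelian group $\rho(Z)\times\Hom(B^{+},Z)$. For suitable $\chi\in H\cap\Hom(B^{+},Z)$, the commutator $\chi\alpha\chi^{-1}\alpha^{-1}=\chi(b)b^{-1}$ is then a non-trivial element of $Z$.

\emph{Step 3: $M_a$ does not meet $\rho(Z)$.} Suppose $1\neq\rho(z)\in M_a$. Then $z\rho(z)\in M_{ax}$ by \eqref{rel}, and so $M_{ax}$ meets $\rho(Z)$ by Step 2. By periodicity, so does $M_{ax^{-1}}$. Also $M_{ay}$ meets $\rho(Z)$ for $y\in B$. Hence every $M_{a'}$ does. As in Lemma \ref{notwist}(2), this contradicts Lemma \ref{chain}, now for $D=Z\times\rho(Z)$.

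\emph{Step 4: $W_a$ is a finite index subgroup of $B$.} By Steps 1 and 3, $M_a$ does not meet $\rho(B)$. So \eqref{conj} shows that $\theta$ is conjugation by $c$, and $\alpha=b\rho(c^{-1}b)$. Thus $W_a\leq B\times\rho(Z)$ is the graph of a homomorphism from a finite index subgroup of $B$ to $Z$.

This homomorphism vanishes on a finite index subgroup of $Z$ by Step 2. Its values on $B^{+}$ are fixed by a finite index subgroup of $\GL_k(\Z)$, and so are trivial. As $Z$ is torsion-free, the homomorphism is trivial.

\emph{Step 5.} By Step 4, some characteristic finite index subgroup $B_0$ of $B$ lies in every $M_a$. A finite index subgroup of $H\cap E$ acts trivially on $A/\langle\!\langle B_0\rangle\!\rangle=(B/B_0)*\langle x\rangle$. So the image of $H\cap A$ in $H/M$ centralises a finite index subgroup.

Now $H/M$ has finite index in $G^0/A\cong E$. Suppose $\rho(p)\theta\in E$ centralises a finite index subgroup of $E$. Then $\theta$ is conjugation by $p^{-1}$, and $p$ has finite $\Aut(B)$-orbit. By \eqref{orbits} this element is trivial. Hence $H\cap A\leq M$.
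\end{proof}

\begin{prop}\label{omega2}
We have $\Omega(A)=A$.
\end{prop}

\begin{proof}
The group $\Comm(A)$ permutes the commensurability classes of one-ended factors of $A$, and so acts on the vertices of $T$. By \eqref{edges} and \eqref{orbits}, every edge that shares exactly one vertex with $e$ has infinite $E$-orbit. So two distinct vertices are adjacent exactly when their joint stabiliser in $G^0$ has finite index image in $G^0/A$. It follows that $\Omega(A)$ acts on $T$ by automorphisms.

Let $\omega\in\Omega(A)$. After multiplying by an element of $A$, we may assume that $\omega$ preserves $e$. Since $E$ injects into $\Out(A)$, the element $\omega$ centralises a finite index subgroup $E_0$ of $E$. It does not reverse $e$, because for $p\notin Z$ the twist $\rho(p)$ centralises $B$ but no finite index subgroup of $xBx^{-1}$.

The incoming edges at $v$ are those moved by $E_0\cap\rho(B)$, so $\omega$ permutes them. By \eqref{edges} and \eqref{orbits}, each is the only incoming edge fixed by its stabiliser in $E_0$. So $\omega$ fixes them all. As $B$ acts freely on these edges, $\omega$ centralises a finite index subgroup of $B$, and hence of $V$. Distinct edges at $v$ have incommensurable stabilisers, so $\omega$ fixes every edge at $v$.

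The same argument applies at the other end of $e$, and to any edge in place of $e$. By induction, $\omega$ fixes $T$. Then $y$ and $\omega(y)$ act in the same way on $T$ for each $y$ in the domain of $\omega$, and so $\omega=1$.
\end{proof}

Proposition \ref{recognise2}, applied to $\varphi$ and $\varphi^{-1}$, gives \eqref{inner} after restricting $\varphi$. Proposition \ref{omega2} and Lemma \ref{formal} then show that $G$ is commensurator rigid.

\section{Proof of Theorem A: the exceptional graphs}

In each case we write a finite index subgroup of $G$ as a graph of groups, and modify it on part of the graph. Bartholdi--Bogopolski \cite{BB} produced commensurations of free products in a similar way.

The group $G$ is virtually torsion-free \cite{ChV}. So if $\Comm(G)$ has arbitrarily large finite subgroups, then $G$ has infinite index in it.

\textbf{Both components contain an edge.} Here $A=B_1*B_2$ with both $B_i$ one-ended. Put $E=\Aut(B_1)\times\Aut(B_2)$. The group $A\rtimes E$ has index at most two in $G$. It acts on the Bass--Serre tree with edge group $E$ and vertex groups $V_i=B_i\rtimes E$.

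For $b\in B_1$, let $\delta(b)\in E$ conjugate $B_1$ by $b$ and fix $B_2$. The classical interchange of left and right translations in a holomorph gives an involution $\sigma$ of $V_1$. It fixes $E$ pointwise and sends $b$ to $b^{-1}\delta(b)$, so it moves every non-trivial element of $B_1$.

Let $F=H_1(B_2;\Z/j)$, and let $K$ be the kernel of the natural map $A\rtimes E\to F\rtimes\Aut(F)$, which kills $B_1$ and $\Aut(B_1)$. The quotient of the tree by $K$ is a star with $|F|$ leaves. Each leaf group is a conjugate of $K\cap V_1$, and $\sigma$ preserves $K\cap V_1$ and fixes its edge group. We may therefore apply $\sigma$ at any set of leaves and the identity elsewhere. This gives a copy of $(\Z/2)^{|F|}$ in $\Aut(K)$ which injects into $\Comm(G)$. Now let $j$ grow.

\textbf{A vertex and a complete graph.} We use the notation from the start of Section 4, with $B=\Z^k$ and $k\geq2$. Let $\lambda(b)$ fix $B$ and send $x$ to $b^{-1}x$. Then
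\[ V=(\lambda(B)\times\rho(B))\rtimes\GL_k(\Z),\qquad x^{-1}\rho(b)x=\lambda(b)^{-1}, \]
and $x$ commutes with $\GL_k(\Z)$.

For $j\geq2$, let $K$ be the kernel of the map $G^0\to\Z/j$ that kills $B$ and $E$ and sends $x$ to $1$. Then $K\backslash T$ is a cycle of length $j$. Each edge group is a copy of $\Z^k\rtimes\GL_k(\Z)$. Its subgroup $\Z^k$ is attached as $\rho(B)$ at one end and as $\lambda(B)$ at the other. So we may invert the copies of $\Z^k$ on any set of edges, while fixing the other copies, the group $\GL_k(\Z)$ and the stable letter. This embeds $(\Z/2)^j$ in $\Comm(G)$.

\textbf{A vertex and a graph with one social vertex.} Again use the notation of Section 4, now with $Z=\langle z\rangle$. Let $K$ be the kernel of the map $G^0\to\Z/2\times\Aut(Z)$ given by the exponent of $x$ and the action of $E$ on $Z$. Then $K\backslash T$ is a cycle of length two, with vertex groups $K\cap V$ and $x(K\cap V)x^{-1}$ and stable letter $x^2$.

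Since $z$ is central in $K\cap V$, there is an automorphism $\tau$ of $K$ that fixes both vertex groups and sends $x^2$ to $x^2z$. It preserves $K\cap A$. Suppose $\tau^l$ equals some $\alpha\in G$ in $\Comm(G)$. By Lemma \ref{normal}, $\tau^l$ and $\alpha$ agree on $K\cap A$. So $x^2z^l=\alpha(x)^2$ is a square in $B*\langle x\rangle$, and $l=0$. The cosets $\tau^lG$ are therefore distinct.

This completes the proof of Theorem \ref{A}. \hfill$\square$

\section{Consequences and generalisations}

\textbf{Completeness and automorphism towers.} Suppose $G=\Aut(A)$ is commensurator rigid. Then $G$ is complete, so the automorphism tower of $A$ stops at $G$. This answers the completeness question and the tower problem of \cite[Section 5]{Fu} for all the rigid graphs in Theorem \ref{A}. More generally, if $H$ has finite index in $G$, then $\Aut(H)$ is the normaliser of $H$ in $G$. So $\Out(H)$ is finite, and the automorphism tower of $H$ stops after finitely many steps.

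\textbf{Connected graphs.} Theorem \ref{B} also gives rigid examples with $\Gamma$ connected.

\begin{cor}
If $\Gamma$ is a join of graphs, each with at least three components, then $\Aut(A_\Gamma)$ is commensurator rigid.
\end{cor}

\begin{proof}
Write $A_\Gamma=\prod A_i$ and $G_i=\Aut(A_i)$. By Lemma \ref{normal}, a non-trivial virtually normal subgroup of $A_i$ or of $G_i$ has trivial centraliser there. So in a finite index subgroup of $\prod A_i$ or of $\prod G_i$, the intersections with the factors are the minimal non-trivial centralisers of virtually normal subgroups. It follows that $\prod G_i$ has finite index in $\Aut(A_\Gamma)$, and that every commensuration permutes the $G_i$ up to finite index. Now apply Theorem \ref{B} to each factor. The conjugating element is unique, and works on the whole domain, because finite index subgroups of $\Aut(A_\Gamma)$ have trivial centraliser.
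\end{proof}

We do not treat other connected graphs. For these, Lemma \ref{chain} is unavailable, and the examples of \cite{Fu} show that even an automorphism of $\Aut(A_\Gamma)$ can move the subgroup of inner automorphisms.

\textbf{Problem:} Determine the connected graphs $\Gamma$ for which $\Aut(A_\Gamma)$ has finite index in its abstract commensurator.

\textbf{The finiteness hypothesis.} Finite-dimensionality enters the proof of Theorem \ref{B} only in Step 1 of Proposition \ref{recognise}.

\textbf{Question:} Does Theorem \ref{B} hold for all finitely generated torsion-free groups of Grushko rank at least three?

\appendix
\section{Appendix: Centralisers in $\Out(A)$}

We prove Proposition \ref{out}. Let $A$ have Grushko rank $n\geq3$. By a \emph{splitting} we mean a decomposition $A=P*Q$ in which $Q\neq1$ is freely indecomposable. An element \emph{crosses} the splitting if it is hyperbolic in its Bass--Serre tree.

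\begin{lemma}\label{cross}
If $g\in\Out(A)$ is non-trivial, then there are a splitting $P*Q$ and an element $w\in P$ such that $g(w)$ crosses the splitting.
\end{lemma}

\begin{proof}
Suppose not. For each splitting, $g(P)$ is then a free factor of Grushko rank $n-1$ that is conjugate into $P$ or $Q$, so it is conjugate to $P$. Fix a Grushko decomposition $B_1*\dots*B_n$, and let $P_i$ be the product of the $B_j$ with $j\neq i$.

If $P_j$ meets $aP_ia^{-1}$, then $a\in P_jP_i$. To see this, use the Bass--Serre tree of the star with a trivial central vertex and leaves $B_1,\dots,B_n$. A common non-trivial element has its axis, or its fixed vertex and all edges there, in the minimal subtrees of both groups. So these subtrees share a lift of the central vertex.

Suppose a representative $\alpha$ of $g$ preserves $P_1,\dots,P_{i-1}$. Write $\alpha(P_i)=aP_ia^{-1}$, with $a$ of least syllable length in $aP_i$. For $j<i$ the group $P_j$ meets $P_i$, so it meets $aP_ia^{-1}$. Hence $a\in P_jP_i$, and minimality gives $a\in P_j$. So $a^{-1}\alpha$ preserves $P_1,\dots,P_i$. By induction we may assume that $\alpha$ preserves every $P_i$, and hence every $B_i$.

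For $b\in B_1$, consider the splitting with $P=B_2*bB_3b^{-1}*B_4*\dots*B_n$ and $Q=B_1$. The conjugate $\alpha(P)$ of $P$ contains $B_2$, so equals $P$. Thus $\alpha(b)b^{-1}\in Q$ conjugates $bB_3b^{-1}$ into $P$, and $\alpha(b)=b$. The same holds for the other factors, so $g=1$.
\end{proof}

\textbf{Relative lengths.} Let $S$ be a cocompact minimal $A$-tree with trivial edge stabilisers whose non-trivial vertex stabilisers are the one-ended factors. Let $\|y\|$ be the translation length of $y$ in $S$. Another choice of $S$ changes it by a bounded factor. Call $w$ \emph{non-peripheral} if $\|w\|>0$. Write $w\approx w'$ if a non-zero power of $w$ is conjugate to a power of $w'$. Non-peripheral elements have cyclic centralisers. So if $w$ is non-peripheral and $\psi(w)\approx w$ for an automorphism $\psi$, then $\psi(w)$ is conjugate to $w^{\pm1}$.

Fix a finite generating set $X$ of $A$, with word length $|\cdot|$. For non-peripheral $w$, let $\|y\|_w$ be the least length of a conjugate of $y$ in the alphabet consisting of $X$, the one-ended $B_i$, and $\langle w\rangle$. We record four estimates. The constants do not depend on $y$, $j$ or $s$.

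\begin{enumerate}
\item[(R1)] For $\psi\in\Aut(A)$, we have $\|\psi(y)\|_{\psi(w)}\leq C\|y\|_w$. This is seen by applying $\psi$ letter by letter.

\item[(R2)] If $w\not\approx w'$, then $\|y\|\leq C(\|y\|_w+\|y\|_{w'})$. Indeed, a fundamental segment of the axis of $y$ is covered by $O(\|y\|_w)$ edges together with $O(\|y\|_w)$ segments of translates of the axis of $w$. The same holds for $w'$. Translates of these two axes have bounded overlap, since a long overlap gives a commutator fixing an edge. Cutting at all the endpoints divides the segment into $O(\|y\|_w+\|y\|_{w'})$ pieces of bounded length.

\item[(R3)] Let $P*Q$ be a splitting, let $w\in P$ be non-peripheral, and put $\tau=\kappa(w)$. Then $\|\tau^j(y)\|_w\leq C|y|$, because $\tau^j$ sends each generator to a word of bounded length in our alphabet.

\item[(R4)] In the same setting, let $p\in P$ not commute with $w$. Suppose the cyclically reduced form of $y$ in $P*Q$ has length at least two, and has $s$ syllables equal to $p$. Then $\|\tau^j(y)\|\geq\varepsilon sj$ for large $j$. To see this, build $S$ by joining a tree for $P$ to a tree for $Q$ along an edge attached at a point $o$. The twist $\tau^j$ replaces each syllable $p$ by $w^jpw^{-j}$. This moves $o$ by at least $2j\|w\|-O(1)$, since $p$ fixes neither end of the axis of $w$.
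\end{enumerate}

Replacing $Q$ by a $P$-conjugate conjugates all the $P$-syllables of a cyclic word. So if $y$ crosses the splitting and $1\neq w\in P$, Lemma \ref{normal} allows us to assume that some $P$-syllable of $y$ does not commute with $w$.

\begin{proof}[Proof of Proposition \ref{out}]
Let $N\neq1$ be virtually normal in $\Out(A)$, with normaliser $O$ and centraliser $L$. Let $U$ be the set of non-peripheral $u\in A$ such that $\psi(u)\approx u$ for all $\psi\in L$. It is invariant under $O$. Below, $j$ ranges over positive integers divisible enough that the twists in question lie in $O$.

\emph{Step 1: $U$ is non-empty.} Take $1\neq g\in N$ and choose a representative automorphism, also written $g$. Take $P*Q$ and $w$ from Lemma \ref{cross}. As $w'=g(w)$ crosses the splitting, $w$ is non-peripheral. We may assume that some $P$-syllable $p_1$ of $w'$ does not commute with $w$. Put $\tau=\kappa(w)$ and $g_j=\tau^jg\tau^{-j}\in N$.

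For every $y\in A$ we have $|g\tau^{-j}(y)|=O(j)$, so $\|g_j(y)\|_w=O(j)$ by (R3). Each $\psi\in L$ commutes with $g_j$, so (R1) gives
\[ \|g_j(y)\|_{\psi(w)}\leq C\,\|g_j(\psi^{-1}(y))\|_w=O(j). \]

Now take $y=pq$, where $p\in P$ does not commute with $w$ and $1\neq q\in Q$. Then $g\tau^{-j}(y)$ is conjugate to $w'^{-j}g(p)w'^{j}g(q)$. Neither $g(p)$ nor $g(q)$ commutes with $w'$, so neither fixes an end of its axis in the tree of $P*Q$. Cancellation in this word is therefore bounded, and its cyclically reduced form has at least $j-O(1)$ syllables equal to $p_1$. By (R4), $\|g_j(y)\|$ grows at least quadratically. By (R2), we must have $\psi(w)\approx w$. So $w\in U$.

\emph{Step 2: every splitting $P*Q$ is crossed by an element of $U$.} Extend $Q$ to a Grushko decomposition, and write some $u\in U$ as a cyclically reduced word in its factors.

If only one factor occurs, then $u$ is conjugate to a power of the generator $x$ of a cyclic factor. Apply an automorphism $x\mapsto xy$, with $1\neq y\in P$ if $Q=\langle x\rangle$ and $1\neq y\in Q$ otherwise. If at least two factors occur and $u$ does not already cross, conjugate one of those factors by a non-trivial element of $Q$. In both cases the automorphism can be chosen in $O$, and the image of $u$ crosses the splitting.

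\emph{Step 3: for every splitting $P*Q$, each non-peripheral $w\in P$ lies in $U$.} Let $u\in U$ cross the splitting. We may assume that one of its $P$-syllables does not commute with $w$. Put $u_j=\kappa(w)^j(u)\in U$. Then $\|u_j\|_w$ is bounded by (R3), and $\|u_j\|\to\infty$ by (R4). For $\psi\in L$, the element $\psi(u_j)$ is conjugate to $u_j^{\pm1}$. So $\|u_j\|_{\psi(w)}$ is bounded by (R1), and (R2) gives $\psi(w)\approx w$.

Finally, suppose $1\neq\psi\in L$. Lemma \ref{cross} gives a splitting $P*Q$ and $w\in P$ such that $\psi(w)$ crosses it. Then $w$ is non-peripheral and $\psi(w)\not\approx w$, contradicting Step 3. Hence $L=1$.
\end{proof}

\end{document}
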